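# Diagrammatic Algebra Beyond Polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the diagrammatic theory of polyhedra to sound and complete axiomatisations of the props of convex semilinear, mixed-integer, piecewise-linear and semialgebraic relations. Each extension has one new generator. Over the rationals, every combination of the first three needs only finitely many new axioms. In contrast, the last needs axioms of unbounded size, and so does the extension by the second-order cone.

## 1 Introduction

A diagram of a network becomes a tool for calculation once it has a compositional semantics and a complete set of laws. For linear systems, such laws are provided by Interacting Hopf Algebras [7], whose circuits are built from copiers, adders and scalars. Bonchi, Di Giorgio and Sobociński [3] extended these circuits with the order $\geq$ and the constant $1$. They proved that the resulting theory $\mathsf{aIH}^{\geq}_k$ presents the prop of polyhedra over any ordered field $k$.

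Polyhedra cannot express strict inequalities, indivisible resources or nonlinear components. In this paper we extend the theorem of [3] to all three. We use four further generators:

- *domination* $x\succeq y$, which holds when $x,y\geq0$ and $x=0$ implies $y=0$;
- *integrality* $\mathsf Z(x)$, which holds when $x\in\mathbb Z$;
- the binary operations $\max$ and $\times$.

For a first example, consider an edge of a flow network that carries goods in batches, each of size between $2$ and $3$. Its possible flows are given by $\exists n.\ \mathsf Z(n),\ 2n\le x\le3n$, and they form the set $\{0\}\cup[2,3]\cup[4,\infty)$. One of our axioms rounds a nonnegative value to a nonnegative integer. Applied to $(x-4)/2$, it gives an integer $n\geq2$ with $2n\le x\le2n+2\le3n$, so every flow $x\geq4$ is possible. We show that this axiom and three others prove *every* inclusion between mixed-integer relations.

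A set is *semilinear* if it is a finite union of solution sets of finite systems of strict and non-strict affine inequalities. A *mixed-integer set* is a projection of the set of those points of a rational polyhedron at which some specified coordinates are integers.

**Theorem 1.** *For $X$ and $k$ as in the table, the explicit extension $T_X$ of $\mathsf{aIH}^{\geq}_k$ given below is sound and complete for inclusion of relations. It presents the ordered prop of the relations in the last column.*

| New generators $X$ | Ordered field $k$ | Relations |
|---|---|---|
| none (the theorem of [3]) | any | polyhedra |
| $\succeq$ | any | convex semilinear sets |
| $\max$ | any | finite unions of polyhedra |
| $\succeq,\max$ | any | semilinear sets |
| $\mathsf Z$ | $\mathbb Q$ | mixed-integer sets |
| $\mathsf Z,\max$ | $\mathbb Q$ | finite unions of mixed-integer sets |
| $\mathsf Z,\succeq$, with or without $\max$ | $\mathbb Q$ | sets first-order definable in $(\mathbb Q,+,<,\mathbb Z)$ |
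| $\times$, with or without $\succeq$ and $\max$ | real closed | semialgebraic sets |

*If $\times\notin X$, there are finitely many new axioms, except that for $X=\{\succeq\}$ and non-Archimedean $k$ one axiom is indexed by a scalar.*

We also show that the natural strengthenings of this statement fail. The theory of $\times$ has no axiomatisation of bounded size, and neither does the theory of the semilinear generator $x\neq0$. There is no recursively enumerable axiomatisation of $\mathsf Z$ together with $\times$, and over some computable ordered fields there is none of $\mathsf Z$ alone.

The closest earlier work is by Boisseau and Piedeleu [2]. They axiomatise finite unions of polyhedra in a syntax with a union operation on diagrams, and they show that $\max$ generates the same relations. Our axiomatisation of this class stays within props, and the semilinear, first-order definable and semialgebraic classes properly contain it. The calculi over $\mathbb N$ in [4, 5] have discrete wires but no continuous ones. Gao, Shaikh and Kissinger [10] treat multiplication over algebraically closed and finite fields, with a semantics in spans, and ask for complete rules over real closed fields. The last row of the table answers the relational version of their question.

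Our proofs use the theorem of [3] and proceed through models. For $\max$ and $\times$ they apply the classical method of Boolean products [8], whose use for regular ordered rings is well known [13]. With $\succeq$ alone or $\mathsf Z$ alone, relations are not closed under union and models need not split in this way. These two cases require separate arguments.

In §2 we reduce derivability to truth in models. We then treat $\succeq$ in §3, $\mathsf Z$ in §4, $\max$ and the combined theories in §5, and $\times$ in §6. The negative results are stated in §7 and proved in Appendix A.

## 2 Props, Theories and Models

The circuits of [3] are built by sequential and parallel composition from copy, discard, add, zero, the scalars $\lambda\in k$, the mirror images of these, $\geq$ and $1$. A circuit $c\colon n\to m$ denotes a relation $[\![c]\!]\subseteq k^n\times k^m$. An inequation $c\subseteq d$ is *valid* if $[\![c]\!]\subseteq[\![d]\!]$. It is *derivable* from a set of axioms if it lies in the precongruence that they generate.

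**Theorem 2** ([3]). *These circuits denote exactly the polyhedra. An inequation between them is derivable in $\mathsf{aIH}^{\geq}_k$ if and only if it is valid.*

Let $X$ be a finite set of new generators, each denoting a relation on $k$. A *theory* over $X$ is a set of inequations that contains $\mathsf{aIH}^{\geq}_k$ and, for each $g\in X$, the structural laws
$$g\,;\mathsf{copy}\subseteq\mathsf{copy}\,;(g\oplus g),\qquad g\,;\mathsf{discard}\subseteq\mathsf{discard}.$$
We leave these implicit when listing axioms. By Theorem 2, every theory proves the laws of cartesian bicategories of relations.

An *interpretation* is a set $M$ with a relation for each generator, where copy, discard and their mirror images have their usual meaning. It is a *model* of a theory if it satisfies the axioms. We use two results of [6]:

- Circuits and *formulas*, built from atoms and equalities by conjunction and $\exists$, translate into one another, preserving their meaning in every interpretation.
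- An inequation true in every interpretation follows from the laws of cartesian bicategories of relations.

By bending wires, we can therefore write any inequation as a *sequent* $\varphi\vdash\psi$ between formulas. We write conjunction as a comma. For instance, $\mathsf Z(m),\mathsf Z(n)\vdash\mathsf Z(m-n)$ stands for
$$\mathsf Z\oplus\mathsf Z\ \subseteq\ (\mathsf{id}\oplus(-1))\,;\mathsf{add}\,;\mathsf Z .$$
Existential variables on the left of a sequent can be made free, so we may take $\varphi$ to be quantifier-free.

Let $\theta,\alpha,\beta$ be conjunctions of atoms and equalities, and let $\exists y.\alpha(x,y)\vdash\exists w.\beta(x,w)$ be an axiom. Suppose that $\theta$ logically implies $\alpha(u,v)$ for some tuples $u,v$ of its variables. An *extension step* replaces $\theta$ by $\theta,\beta(u,w)$, with $w$ fresh. The next lemma is the usual chase argument; see also [18].

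**Lemma 3.** *For a theory $T$ and a sequent $\theta_0(x)\vdash\exists w.\gamma(x,w)$, with $\theta_0$ and $\gamma$ quantifier-free, the following are equivalent.*

1. *The sequent is derivable.*
2. *It holds in every model of $T$.*
3. *Finitely many extension steps lead from $\theta_0$ to a conjunction that logically implies $\gamma(x,u)$ for some tuple $u$ of its variables.*

*Proof.* Composition and product of relations are monotone, so (1) implies (2).

Assume (2). By compactness we may take $T$ finite, retaining the axiom that makes models nonempty. Perform extension steps in a sequence in which every step that becomes available is eventually taken. The variables that occur, modulo the equalities that occur, form a model of $T$ whose relations are given by the atoms that occur. This model satisfies $\theta_0(x)$, hence some $\gamma(x,u)$. Only finitely many steps are involved in $\gamma(x,u)$, which gives (3).

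Finally, each extension step consists of a logical implication, derivable by [6], and one use of an axiom in context. So (3) implies (1). ∎

By Theorem 2, every valid sequent without new generators holds in every model $M$. We call this *transfer*. It shows that $M$ is a partially ordered $k$-vector space with an element $1\geq0$, so we allow affine terms in atoms. It also gives the following facts.

- Any finitely many elements have an upper bound. If $1=0$, then $M=\{0\}$.
- (Riesz decomposition.) If $y_i\geq0$ and $0\le x\le\sum y_i$, then $x=\sum x_i$ with $0\le x_i\le y_i$.
- Let a polyhedron be the sum of a polytope $B$ and $\operatorname{cone}(r_1,\dots,r_m)$. A solution in $M$ of its inequalities has the form $b+\sum\lambda_jr_j$, where $b$ satisfies the inequalities of $B$ and the $\lambda_j\in M$ are nonnegative.

### 2.1 Splittings and Stalks

We recall the part of the method of Boolean products [8] that we need. Let $N$ be a subspace of a model that contains $1$ and is spanned by its nonnegative elements. Give it the induced relations.

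A *splitting* of $N$ is a linear idempotent $P$ with $0\le Px\le x$ for all $x\geq0$. Any two splittings commute. Indeed, applying $I-Q$ to $0\le PQx\le Qx$ gives $(I-Q)PQ=0$. Replacing $Q$ by $I-Q$ gives $QP(I-Q)=0$, so $PQ=QPQ=QP$. Splittings therefore form a Boolean algebra, with meet $PQ$ and complement $I-P$.

Fix a Boolean subalgebra, by default the whole algebra. For an ultrafilter $U$ of it, the *stalk* at $U$ is
$$N_U=N/\{x\mid Px=0\text{ for some }P\in U\}.$$
The image $x_U$ of $x$ is its *germ*. Note that $(Px)_U$ is $x_U$ if $P\in U$, and $0$ otherwise. Each relation is interpreted in $N_U$ by its image. The order remains antisymmetric, because $y,z\geq0$ and $P(y+z)=0$ imply $Py=0$.

A relation is *local* if it holds of a tuple whenever it holds of all its germs. Suppose that a member $P_U\in U$ is chosen for every $U$. By compactness of the space of ultrafilters, there are finitely many $U_i$ and pairwise disjoint $Q_i\le P_{U_i}$ with
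$$\textstyle\sum_iQ_i=I.\tag{1}$$
If $x_U\geq0$ for all $U$, we can choose $P_U$ with $P_Ux\geq0$, and (1) gives $x\geq0$. Thus order and equality are local.

**Lemma 4** (Gluing). *If the new generators are local in $N$, then a sequent that holds in every stalk holds in $N$.*

*Proof.* Let $a$ satisfy the left-hand side; then so do its germs. For each $U$, choose a tuple $w^U$ in $N$ whose germ is a witness for the right-hand side. For each atom $R(t(x,w))$ of that side, $t(a,w^U)$ has the same germ at $U$ as some tuple in $R$. Choose $P_U\in U$ annihilating these finitely many differences.

Take $Q_i$ as in (1) and put $w=\sum Q_iw^{U_i}$. Any ultrafilter $V$ contains exactly one $Q_i$, and hence contains $P_{U_i}$. So every atom holds of the germ of $(a,w)$ at $V$. By locality, every atom holds of $(a,w)$. ∎

## 3 The Theory of Convex Semilinear Relations

The generator $\succeq$ expresses strict inequalities, since $x>0$ is $x\succeq1$. The theory $T_{\succeq}$ has the following axioms.

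- **(D1)** $x\succeq y\vdash x\geq0,\ y\geq0$
- **(D2)** $0\le y\le\lambda x\vdash x\succeq y$, for each $\lambda>0$ in $k$
- **(D3)** $x\succeq y,\ y\succeq z\vdash x\succeq z$
- **(D4)** $x\succeq y,\ x\succeq z\vdash x\succeq y+z$
- **(D5)** $x_1\geq0,\ x_2\geq0,\ x_1+x_2\succeq y\vdash\exists y_1,y_2.\ y=y_1+y_2,\ x_1\succeq y_1,\ x_2\succeq y_2$
- **(D6)** $x_1\succeq y,\ x_2\succeq y\vdash\exists z.\ z\le x_1,\ z\le x_2,\ z\succeq y$
- **(D7)** $0\succeq y\vdash y=0$
- **(D8)** $y\geq0\vdash1\succeq y$

They are sound, as one checks by distinguishing zero from positive values. If $k$ is Archimedean, the instance $\lambda=2$ of (D2) implies the others by (D3).

Fix a model $M$. We first consider a valid *homogeneous* sequent $\varphi\vdash\psi$, that is, one without the constant $1$. By (D1) we can write
$$\varphi(x):\ x\in C,\ f_i(x)\succeq g_i(x)\quad(i\in I),$$
$$\psi(x):\ \exists w.\ (x,w)\in G,\ f'_i(x,w)\succeq g'_i(x,w)\quad(i\in I').$$
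Here $C$ and $G$ are polyhedral cones, the linear forms $f_i,g_i$ are nonnegative on $C$, and $f'_i,g'_i$ are nonnegative on $G$.

Write $C=\operatorname{cone}(r_1,\dots,r_m)$. For a nonempty $s\subseteq\{1,\dots,m\}$, put $r_s=\sum_{j\in s}r_j$. Call $s$ *admissible* if $r_s$ satisfies $\varphi$ over $k$.

**Lemma 5.** *Every solution of $\varphi$ in $M$ is a finite sum of vectors of the form*
$$\mu r_s+\sum_{l\in s}\rho_lr_l,\qquad s\text{ admissible},\quad\mu\succeq\rho_l\text{ for all }l\in s.\tag{2}$$

*Proof.* By transfer, a solution has the form $x=\sum\lambda_jr_j$ with $\lambda_j\geq0$. Say that $y\in M$ is *below* $s$ if $\lambda_j\succeq y$ for all $j\in s$.

Suppose that $y$ is below a nonempty set $s$ that is not admissible. Then $f_i(r_s)=0<g_i(r_s)$ for some $i$. So $A=\{j\mid f_i(r_j)>0\}$ is disjoint from $s$, and $g_i(r_l)>0$ for some $l\in s$. By (D2) and $\varphi$,
$$\sum_{j\in A}\lambda_j\ \succeq\ f_i(x)\ \succeq\ g_i(x)\ \succeq\ \lambda_l\ \succeq\ y.$$
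By (D3) and (D5), or (D7) if $A$ is empty, $y=\sum_{j\in A}y_j$ with $\lambda_j\succeq y_j$. Since $0\le y_j\le y$, the element $y_j$ is below the larger set $s\cup\{j\}$.

Start with $\lambda_l$, which is below $\{l\}$, and repeat this step until all the sets are admissible. Collecting terms by (D4), we obtain
$$\lambda_l=\sum_{s\ni l}y_{l,s},$$
where $s$ ranges over admissible sets and $y_{l,s}$ is below $s$.

For $j\in s$, (D2)–(D4) give $2^{-m}\lambda_j\succeq\sum_{l\in s}y_{l,s}$. By repeated use of (D6), there is $\mu_s\succeq\sum_{l\in s}y_{l,s}$ with $\mu_s\le2^{-m}\lambda_j$ for all $j\in s$. Then
$$0\le\lambda_l-\sum_{s\ni l}\mu_s\le\sum_{s\ni l}y_{l,s}.$$
By Riesz decomposition, the middle term is $\sum_{s\ni l}\rho_{l,s}$ with $0\le\rho_{l,s}\le y_{l,s}$. Hence $\mu_s\succeq\rho_{l,s}$, and $x=\sum_s\big(\mu_sr_s+\sum_{l\in s}\rho_{l,s}r_l\big)$. ∎

**Lemma 6.** *Every vector of the form (2) satisfies $\psi$ in $M$.*

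*Proof.* We first work over $k$. Let $C_s=\operatorname{cone}(r_l\mid l\in s)$. Let $E$ be the set of pairs $(x,w)$ such that $x\in C_s$ and $w$ is a witness for $\psi(x)$. This is a convex cone. Let $I_0$ consist of the $i$ for which $f'_i$ vanishes on $E$. For these $i$, the form $g'_i$ vanishes on $E$ too. So $E$ is contained in the polyhedral cone
$$G'=\{(x,w)\in G\mid x\in C_s,\ f'_i(x,w)=g'_i(x,w)=0\text{ for }i\in I_0\}.$$

Let $l\in s$ and $\varepsilon>0$. The forms $f_i,g_i$ have the same signs at $r_l+\varepsilon r_s$ as at $r_s$. Thus $r_l+\varepsilon r_s$ satisfies $\varphi$, hence $\psi$, and lies in the projection of $G'$. This projection is a polyhedron, so it contains $r_l$. Choose $(r_l,w_l)\in G'$.

By adding suitable points of $E$, we find $(x^*,w^*)\in E$ at which all $f'_i$ with $i\notin I_0$ are positive. After scaling, $x^*=\sum_{l\in s}c_lr_l$ with $0\le c_l\le1$. Adding $\sum(1-c_l)(r_l,w_l)$ gives a point $(r_s,w)\in G'$ at which these $f'_i$ are still positive.

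In $M$, consider $z=\mu(r_s,w)+\sum\rho_l(r_l,w_l)$. It satisfies the inequalities of $G$. For $i\in I_0$, the required atom is $0\succeq0$. For $i\notin I_0$, we have $f'_i(z)\geq c\mu$ for some $c>0$ in $k$, while $g'_i(z)$ is a nonnegative combination of $\mu$ and the $\rho_l$. So (D2)–(D4) give $f'_i(z)\succeq\mu\succeq g'_i(z)$. ∎

**Theorem 7** (Completeness). *Every valid sequent over $\{\succeq\}$ is derivable in $T_{\succeq}$.*

*Proof.* By Lemma 3 it is enough to verify the sequent in $M$. If it is homogeneous, the solutions of $\psi$ in $M$ are closed under finite sums by (D2)–(D4), so Lemmas 5 and 6 apply.

In general, replace the constant $1$ on both sides by a new variable $x_0$. Add to the left-hand side the atoms $x_0\succeq y$ and $-y\le x_i\le y$, where $y$ is new and $x_i$ ranges over the original free variables. The resulting homogeneous sequent is valid. Indeed, if $x_0>0$ we can rescale to $x_0=1$, and if $x_0=0$ then $x=0$ and the zero witness works. So it holds in $M$. Now take $x_0=1$ and let $y$ be an upper bound of $0$ and all the $\pm x_i$. The added atoms hold by (D8), and the original sequent follows. ∎

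Convex semilinear sets have been described geometrically in [17]. To express them we adapt the convex hull formulation of Balas [1].

**Proposition 8** (Expressivity). *Circuits over $\{\succeq\}$ denote exactly the convex semilinear sets.*

*Proof.* The generators denote convex semilinear sets. Both properties are preserved by products, intersections and projections, using Fourier–Motzkin elimination for the last.

Conversely, let $S=\bigcup_iS_i$ be convex, where $S_i$ is given by inequalities $a_{ij}(x)\geq0$ and $b_{ij}(x)>0$. Write $\hat a(x,t)$ for the homogenisation of an affine form $a$. Consider the following formula in $x$, with the vectors $x_i$ and the scalars $t_i,y_i$ quantified existentially:
$$x=\textstyle\sum x_i,\quad\sum t_i=1,\quad\hat a_{ij}(x_i,t_i)\geq0,\quad\hat b_{ij}(x_i,t_i)\succeq t_i,\quad t_i\succeq y_i,\quad-y_i\le x_i\le y_i.$$
The last inequalities are read coordinatewise. The conditions with index $i$ say that either $(x_i,t_i)=0$, or $t_i>0$ and $x_i/t_i\in S_i$. So the formula defines the convex hull of $S$, which is $S$. ∎

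## 4 The Theory of Mixed-Integer Relations

In this section $k=\mathbb Q$. The theory $T_{\mathsf Z}$ has four axioms.

- **(Z1)** $\vdash\mathsf Z(1)$
- **(Z2)** $\mathsf Z(m),\ \mathsf Z(n)\vdash\mathsf Z(m-n)$
- **(Z3)** $x\geq0\vdash\exists n.\ \mathsf Z(n),\ 0\le n\le x\le n+1$
- **(Z4)** $\mathsf Z(n),\ x\le n,\ x\le1-n\vdash x\le0$

The last is sound because an integer satisfies $n\le0$ or $n\geq1$. It is an instance of mixed-integer rounding [16].

In a model $M$, we call the elements satisfying $\mathsf Z$ *integers*. They form a subgroup containing $1$. By (Z3) every element lies below an integer, so after a translation (Z3) gives
$$\text{for every }x\text{ there is an integer }n\text{ with }n\le x\le n+1.\tag{3}$$
Taking $x=n$ in (Z4) gives
$$\text{if an integer satisfies }n\le\tfrac12,\text{ then }n\le0.\tag{4}$$

We use the following known result.

**Theorem 9** ([15, Appendix]; see also [19]). *Let $V$ be a totally ordered $\mathbb Q$-vector space with a subgroup $Z$ whose least positive element is $1$. Suppose that every $x\in V$ satisfies $n\le x<n+1$ for some $n\in Z$. Then $(V,Z)$ is elementarily equivalent to $(\mathbb Q,\mathbb Z)$. Their theory eliminates quantifiers once the floor function is added.*

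Call $x\in M$ *bounded* if $-c\le x\le c$ for some rational $c$. The bounded elements form a subspace $M_b$.

**Lemma 10.** *Let $N$ be $M$ or $M_b$. Suppose that every stalk of $N$ is totally ordered, has $1_U>0$, and has no germ of an integer strictly between $0$ and $1_U$. Then every stalk is elementarily equivalent to $(\mathbb Q,\mathbb Z)$, and $\mathsf Z$ is local.*

*Proof.* If $x\in N$, the integer in (3) lies in $N$. So Theorem 9 applies to the stalks. Now suppose that every germ of $x$ is the germ of an integer. Applying (3) to $x+\frac12$ gives an integer $n$ with $-\frac12\le x-n\le\frac12$. All germs of $x-n$ are then zero, so $x=n$. ∎

**Lemma 11.** *Every valid sequent over $\{\mathsf Z\}$ holds in $M_b$.*

*Proof.* Call an integer $e$ with $0\le e\le1$ a *bit*. Let $M_e$ be the subspace of those $x$ that satisfy $-ce\le x\le ce$ for some rational $c>0$. By (Z4), $M_e\cap M_{1-e}=0$. By Riesz decomposition, a nonnegative bounded element is a sum of nonnegative elements of $M_e$ and $M_{1-e}$. So the projection onto $M_e$ along $M_{1-e}$ is a splitting of $M_b$. It sends $1$ to $e$, and therefore each germ of $e$ is $0$ or $1_U$.

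We claim that every bounded integer is a $\mathbb Z$-linear combination of bits. After a translation we may assume $0\le n\le c$ with $c\in\mathbb N$, and we use induction on $c$. The case $c\le1$ is clear. For $c\geq2$, (Z3) gives an integer $m\geq0$ with $m\le\frac n2+\frac14\le m+1$. The integer $e=n-2m$ lies between $-\frac12$ and $\frac32$. By (4), applied to $-e$ and $e-1$, it is a bit. Also $m\le c/2\le c-1$, so the claim follows.

The germs of bounded integers therefore lie in $\mathbb Z\cdot1_U$. By (3), every germ is then comparable with $0$. Moreover $1_U\neq0$, since a splitting of $M_b$ that annihilates $1$ is zero. Lemmas 10 and 4 finish the proof. ∎

For unbounded elements, we carry out inside $M$ the decomposition that underlies the representability theorem of Jeroslow and Lowe [12].

**Theorem 12** (Completeness). *Every valid sequent over $\{\mathsf Z\}$ is derivable in $T_{\mathsf Z}$.*

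*Proof.* By naming the arguments of $\mathsf Z$ with new variables, we can write the two sides as
$$\varphi(x):\ x\in C,\ \mathsf Z(x_i)\ (i\in I),\qquad\psi(x):\ \exists w.\ (x,w)\in G,\ \mathsf Z(w_i)\ (i\in I'),\tag{5}$$
where $C$ and $G$ are polyhedra. Let $a$ satisfy $\varphi$ in a model $M$. If $C$ is empty, transfer gives $M=\{0\}$, where all formulas hold. Otherwise $C=B+\operatorname{cone}(r_1,\dots,r_m)$ for a polytope $B$ and integer vectors $r_j$.

Suppose that $\varphi$ has a rational solution $s$. For every $t\in\mathbb N$, the point $s+tr_j$ is also a solution, so it lies in the projection of $G$. Thus $r_j$ belongs to the recession cone of this projection, which is the projection of the recession cone of $G$. In this case choose $v_j$ with $(r_j,v_j)$ in the recession cone of $G$, and rescale the pair so that both are integer vectors.

Whether or not $s$ exists, transfer gives $a=b+\sum\lambda_jr_j$, where $b$ satisfies the inequalities of $B$ and $\lambda_j\geq0$. By (Z3), choose integers $n_j$ with $0\le n_j\le\lambda_j\le n_j+1$. Put
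$$a'=a-\sum n_jr_j=b+\sum(\lambda_j-n_j)r_j.$$
The first expression shows that $a'_i$ is an integer for $i\in I$. The second shows that $a'$ is bounded and satisfies the inequalities of $C$. So $a'$ satisfies $\varphi$ in $M_b$.

If $\varphi$ has no rational solution, then $\varphi\vdash1=0$ is valid, and Lemma 11 gives $M=\{0\}$. Otherwise Lemma 11 gives a witness $w'$ for $\psi(a')$. The $n_j$ are nonnegative integers, so $w'+\sum n_jv_j$ is a witness for $\psi(a)$. We conclude by Lemma 3. ∎

**Proposition 13** (Expressivity). *Circuits over $\{\mathsf Z\}$ denote exactly the mixed-integer sets.*

*Proof.* These are the sets defined by formulas of the form $\psi$ in (5). ∎

**Remark 14.** By Theorem 9, $(\mathbb R,\mathbb Z)$ and $(\mathbb Q,\mathbb Z)$ satisfy the same sequents with rational scalars. So $T_{\mathsf Z}$, and its extensions in §5, are also sound and complete when the wires carry real numbers.

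## 5 The Theory of Piecewise-Linear Relations

Let $k$ again be any ordered field. Write $\min(x,y)$ for $-\max(-x,-y)$, and $x\perp y$ for $\min(x,y)=0$. The theory $T_{\max}$ has the following axioms.

- **(M1)** The three sequents stating that $\max(x,y)$ has a value, that each value is an upper bound of $x$ and $y$, and that each value lies below every such upper bound
- **(M2)** $x\perp1\vdash x=0$
- **(M3)** $x\perp y\vdash\exists e.\ e\perp(1-e),\ x\perp(1-e),\ y\perp e$
- **(M4)** $e\perp(1-e),\ y\geq0\vdash\exists u.\ u\perp(1-e),\ (y-u)\perp e$

The theory $T_{\succeq,\max}$ consists of (M1)–(M4), (D1) and two further axioms.

- **(M5)** $x\succeq y,\ x\perp z\vdash y\perp z$
- **(M6)** $x\geq0,\ y\geq0\vdash\exists u.\ x\succeq u,\ (y-u)\perp x$

Soundness is immediate, since over $k$ the condition $x\perp y$ says that both values are nonnegative and one is zero.

For $k=\mathbb Q$, adding (Z1)–(Z4) to these two theories gives $T_{\mathsf Z,\max}$ and $T_{\mathsf Z,\succeq,\max}$. Finally, $z=\max(x,y)$ is expressed by
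$$\exists e.\ \mathsf Z(e),\ e\succeq z-x,\ 1-e\succeq z-y.\tag{6}$$
We obtain $T_{\mathsf Z,\succeq}$ by substituting (6) for $\max$ in $T_{\mathsf Z,\succeq,\max}$.

By (M1), a model $M$ of $T_{\max}$ is a vector lattice. We use the usual notation $x^+$, $x^-$ and $|x|$.

**Lemma 15.** *The stalks of a model of $T_{\max}$ are totally ordered and have $1_U>0$. The generator $\max$ is local, and it denotes the maximum in each stalk.*

*Proof.* In a vector lattice, nonnegative elements satisfy $\min(a+b,c)\le\min(a,c)+\min(b,c)$, and $\min(\lambda a,c)\le\lambda\min(a,c)$ for $\lambda\geq1$. So if $e\perp(1-e)$, the sets
$$A=\{u\mid|u|\perp(1-e)\},\qquad B=\{u\mid|u|\perp e\}$$
are subspaces, and $A\cap B=0$ by (M2). By (M4), each nonnegative element is a sum of nonnegative elements of $A$ and $B$. Hence the projection onto $A$ along $B$ is a splitting.

Applying (M3) to $x^+\perp x^-$, we obtain a splitting $P$ with $Px=x^+$. If $P\in U$, then $x_U=(x^+)_U\geq0$. Otherwise $(x^+)_U=0$ and $x_U\le0$. So the stalks are totally ordered, and taking germs preserves $\max(x,y)=y+(x-y)^+$. Locality of $\max$ now follows from locality of equality.

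For $a,b\geq0$ and any splitting $P$, both $P$ and $I-P$ annihilate $\min(Pa,(I-P)b)$. Thus
$$Pa\perp(I-P)b.\tag{7}$$
If $P1=0$, this gives $Pa\perp1$ for all $a\geq0$, so $P=0$ by (M2). Hence $1_U\neq0$. ∎

**Lemma 16.** *In a model of $T_{\succeq,\max}$, the generator $\succeq$ is local. In each stalk it denotes the relation*
$$D_U=\{(a,b)\mid a,b\geq0,\text{ and }a=0\text{ implies }b=0\}.$$

*Proof.* Let $x\succeq y$ and $x_U=0$, say $Px=0$ with $P\in U$. Then $x\perp P1$ by (7), so $y\perp P1$ by (M5). As $(P1)_U>0$, we get $y_U=0$. Together with (D1), this shows that the image of $\succeq$ is contained in $D_U$.

Now let $x,y\geq0$ and take $u$ from (M6). We claim that $u_U=y_U$ whenever $(x_U,y_U)\in D_U$. If $x_U>0$, this follows from $(y-u)\perp x$. If $x_U=0$, both germs are zero.

Every pair in $D_U$ has nonnegative representatives, so the claim shows that the image is all of $D_U$. If all germs of a pair $(x,y)$ lie in the relations $D_U$, then $x,y\geq0$ and the claim gives $u=y$. Hence $x\succeq y$. ∎

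**Theorem 17** (Completeness). *Each of the five theories of this section derives all valid sequents over its generators.*

*Proof.* Suppose first that $\max$ is a generator. The first-order theory of totally ordered $k$-vector spaces with a constant $1>0$ eliminates quantifiers and is complete [9, Chapter 1]. So, if $\mathsf Z$ is absent, Lemmas 15 and 16 show that valid sequents hold in every stalk of a model.

If $\mathsf Z$ is present, (Z4) gives $\min(n,1-n)\le0$ for each integer $n$. No germ of an integer then lies strictly between $0$ and $1_U$, and Lemma 10 gives the same conclusion. In both cases the generators are local, so Lemmas 4 and 3 apply.

Finally, (6) turns any model of $T_{\mathsf Z,\succeq}$ into a model of $T_{\mathsf Z,\succeq,\max}$. ∎

**Proposition 18** (Expressivity). *The circuits of these five theories denote exactly the relations listed in Theorem 1.*

*Proof.* The case of $\max$ alone is due to [2]. In general, if nonempty sets $S,S'$ are definable, then $S\cup S'$ is defined by
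$$\exists s\in S,\ s'\in S'.\ \ \|x-s\|_\infty\perp\|x-s'\|_\infty .$$
Conversely, the graph of $\max$ is a union of two polyhedra, and conjunction and $\exists$ distribute over unions. This settles $\{\max\}$ and $\{\mathsf Z,\max\}$. With Proposition 8, it also settles $\{\succeq,\max\}$.

If $\mathsf Z$ and $\succeq$ are present, we can express unions and strict inequalities. We can also express the floor function, by $\mathsf Z(n),\ n\le x<n+1$. Quantifier elimination (Theorem 9) then gives every first-order definable set. All the generators are first-order definable, which gives the converse. ∎

## 6 The Theory of Semialgebraic Relations

Let $k$ be real closed, and write $xy$ for $x\times y$. The theory $T_\times$ has the following axioms, all of which hold in $k$.

- **(R1)** Multiplication is total, single-valued, associative, commutative and distributive, and $(\lambda1)\times x=\lambda x$ for $\lambda\in k$
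- **(R2)** $x\geq0\dashv\vdash\exists y.\ x=y^2$
- **(R3)** $\vdash\exists y.\ x=x^2y$
- **(R4)** $\vdash\exists y.\ y\geq0,\ y^2=x^2$
- **(R5)** $\vdash\exists y.\ y^n+x_1y^{n-1}+\dots+x_n=0$, for each odd $n$

If $\succeq$ or $\max$ is also a generator, we add its definition:
$$x\succeq y\dashv\vdash\exists z.\ x\geq0,\ z\geq0,\ y=xz,$$
$$z=\max(x,y)\dashv\vdash z\geq x,\ z\geq y,\ (z-x)(z-y)=0.$$
These axioms eliminate the two generators, so it is enough to treat $T_\times$.

**Theorem 19** (Completeness). *Every valid sequent over $\{\times\}$ is derivable in $T_\times$.*

*Proof.* A model $M$ is a commutative $k$-algebra whose nonnegative elements are its squares. If $e$ is idempotent, then $e$ and $1-e$ are squares, so multiplication by $e$ is a splitting. We use the Boolean algebra of these splittings. Its stalks are nonzero quotient $k$-algebras, and multiplication is local because equality is.

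Given $x$, take $y$ from (R3). Then $e=xy$ is idempotent and $(1-e)x=0$. So $x_U$ is invertible if $e\in U$, and zero otherwise. Thus each stalk is a field.

The nonnegative elements of a stalk are its squares. By (R4), each of its elements is nonnegative or nonpositive. By (R5), it is therefore a real closed field extending $k$. Tarski's transfer theorem shows that it satisfies all valid sequents, and Lemmas 4 and 3 apply. ∎

**Proposition 20** (Expressivity). *Circuits over $\{\times\}$ denote exactly the semialgebraic sets.*

*Proof.* Projections of semialgebraic sets are semialgebraic, by the Tarski–Seidenberg theorem. Conversely, $p>0$ is expressed by $\exists y.\ py^2=1$. Conjunctions and disjunctions of polynomial equations are expressed by sums of squares and by products, respectively. ∎

This completes the proof of Theorem 1.

## 7 Limits to Axiomatisation

Call a theory *bounded* if the circuits in its axioms have a bounded number of generators and wires. The scalars that occur, and any side conditions on them, are unrestricted. Thus $\mathsf{aIH}^{\geq}_k$ is bounded, as is each $T_X$ with $\times\notin X$. The theory $T_\times$ is unbounded because of (R5). This is unavoidable, and the obstruction already appears in convex optimisation.

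**Theorem 21.** *Let $k$ be real closed, and let $X$ be a finite set of semialgebraic generators. Suppose that some circuit over $X$ denotes either*

- *(a) the second-order cone $L=\{(x,y,z)\mid y\geq0,\ z\geq0,\ x^2\le yz\}$, or*
- *(b) the graph of a $C^2$ function $g$ with $g''>0$ on an interval $[0,d]$, where $d>0$.*

*Then no bounded theory over $X$ is sound and complete.*

For continuous operations added to $\max$, this gives an exact boundary.

**Corollary 22.** *Let $k$ be real closed, and let $X$ consist of $\max$ and finitely many continuous semialgebraic functions $k^n\to k$. There is a bounded, sound and complete theory over $X$ if and only if all these functions are piecewise linear.*

One might hope that Theorem 1 extends to every choice of semilinear generators. It does not.

**Theorem 23.** *Over any ordered field, no bounded theory is sound and complete for the single generator $x\neq0$.*

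The hypotheses on $\mathsf Z$ cannot be dropped either. Irrational scalars were known to cause undecidability for formulas with more quantifier alternations [11]. We show that they can do so for inclusions of circuits.

**Theorem 24.** *No recursively enumerable theory is sound and complete in either of the following cases:*

1. *$X=\{\mathsf Z\}$, over a suitable computable ordered subfield of $\mathbb R$;*
2. *$X\supseteq\{\mathsf Z,\times\}$, over any computable ordered subfield of $\mathbb R$.*

## 8 Conclusions and Future Work

We have extended the completeness theorem for polyhedra to all convex semilinear relations, to mixed-integer relations, to the whole of mixed linear arithmetic, and to semialgebraic relations. In every case the syntax remains that of a prop.

Three questions remain open. We do not know whether integrality has a bounded axiomatisation over some field other than $\mathbb Q$, such as $\mathbb Q(\sqrt2)$. We have not classified the semilinear generators that admit one. Finally, Theorem 21 suggests asking whether any non-polyhedral closed convex semialgebraic generator admits one.

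## References

1. E. Balas. Disjunctive programming: properties of the convex hull of feasible points. *Discrete Appl. Math.* 89, 1998.
2. G. Boisseau and R. Piedeleu. Graphical piecewise-linear algebra. *FoSSaCS*, 2022. arXiv:2111.03956.
3. F. Bonchi, A. Di Giorgio and P. Sobociński. Diagrammatic polyhedral algebra. *FSTTCS*, 2021. arXiv:2105.10946.
4. F. Bonchi, J. Holland, R. Piedeleu, P. Sobociński and F. Zanasi. Diagrammatic algebra: from linear to concurrent systems. *POPL*, 2019.
5. F. Bonchi, R. Piedeleu, P. Sobociński and F. Zanasi. Graphical affine algebra. *LICS*, 2019.
6. F. Bonchi, J. Seeber and P. Sobociński. Graphical conjunctive queries. *CSL*, 2018. arXiv:1804.07626.
7. F. Bonchi, P. Sobociński and F. Zanasi. Interacting Hopf algebras. *J. Pure Appl. Algebra* 221, 2017.
8. S. Burris and H. Werner. Sheaf constructions and their elementary properties. *Trans. Amer. Math. Soc.* 248, 1979.
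9. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
10. D. Gao, R. A. Shaikh and A. Kissinger. Graphical algebraic geometry: from ideals and varieties to quantum calculi. arXiv:2605.13993, 2026.
11. P. Hieronymi, D. Nguyen and I. Pak. Presburger arithmetic with algebraic scalar multiplications. *Log. Methods Comput. Sci.* 17, 2021.
12. R. G. Jeroslow and J. K. Lowe. Modelling with integer variables. *Math. Programming Study* 22, 1984.
13. L. Lipshitz. The real closure of a commutative regular $f$-ring. *Fund. Math.* 94, 1977.
14. Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
15. C. Miller. Expansions of dense linear orders with the continuity property. *J. Symbolic Logic* 66, 2001.
16. G. L. Nemhauser and L. A. Wolsey. A recursive procedure to generate all cuts for 0–1 mixed integer programs. *Math. Programming* 46, 1990.
17. P. Scowcroft. A representation of convex semilinear sets. *Algebra Universalis* 62, 2009.
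18. J. Seeber. *Logical Completeness for String Diagrams*. PhD thesis, IMT Lucca, 2020.
19. V. Weispfenning. Mixed real-integer linear quantifier elimination. *ISSAC*, 1999.

## A Proofs of Section 7

**Proof of Theorem 21.** Let $T$ be bounded and sound. We construct a model of $T$ in which a valid sequent fails.

Let $F=\bigcup_mk((t^{1/m}))$ be the real closed field of Puiseux series, with $t$ a positive infinitesimal. Interpret the generators in $F$ by their defining formulas. By Tarski's theorem, $F$ is a model of $T$.

Consider the right-hand sides of the axioms, together with a formula defining $L$ in case (a). They are all instances of finitely many formulas $\exists w.\beta(\lambda,x,w)$, in which $\lambda$ is a tuple of scalar parameters. By definable choice [9, Chapter 6], each of these has a witness function of $(\lambda,x)$ that is semialgebraic over $k$.

Describe the graphs of the coordinates of these functions by polynomials of degree at most $D$. At each point of such a graph, one of the polynomials vanishes without vanishing identically in the last variable; otherwise the fibre would contain an interval. So each coordinate of a chosen witness has degree at most $D$ over $k(\lambda,x)$.

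Take a prime $p>D$ and put $K=\bigcup_{p\nmid m}k((t^{1/m}))$. Every element of $F$ lies in some field $K(t^{1/p^j})$, which has degree $p^j$ over $K$. Hence an element of degree at most $D$ over $K$ lies in $K$. So $K$ is closed under the witness functions, and with the induced relations it is a model of $T$.

*Case (a).* The formula for $L$ defines in $K$ the set given by the inequalities of $L$. Consider the sequent
$$u\geq0,\ L(u,1,b)\ \vdash\ \exists a_0,\dots,a_{2p}.\ a_0=1,\ a_p=u,\ a_{2p}=b,\ L(a_i,a_{i-1},a_{i+1})\ \ (0<i<2p).$$
It is valid, with $a_i=u^{i/p}$ for $0<i<2p$. Now take $u=t$ and $b=t^2$ in $K$. In any witness, $a_p>0$ forces all the $a_i$ to be positive, and the ratios $a_i/a_{i-1}$ are nondecreasing. The first $p$ ratios have product $t$, and so do the last $p$. Thus all the ratios are equal, and $a_1^p=t$. This is impossible in $K$.

*Case (b).* Choose $c,C\in k$ with $0<c\le g''\le C$, and put
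$$q(u,v)=g(u+v)-g(u)-g(v)+g(0).$$
By the mean value theorem, $cuv\le q(u,v)\le Cuv$ when $u,v\geq0$ and $u+v\le d$. Let $h_1(x)=x$ and $h_{j+1}(x)=q(x,h_j(x))$. On a sufficiently small interval $[0,\delta]$, the function $h_p$ is continuous, its graph is denoted by a circuit, and
$$c^{p-1}x^p\le h_p(x)\le C^{p-1}x^p.$$
By the intermediate value theorem, the sequent
$$0\le y\le h_p(\delta)\ \vdash\ \exists x.\ 0\le x\le\delta,\ h_p(x)=y$$
is valid. The bounds on $h_p$ also hold in $F$, so a witness for $y=t$ has leading exponent $1/p$. There is no such element in $K$. ∎

**Proof of Corollary 22.** If the functions are piecewise linear, their graphs are expressible with $\max$. It is then enough to add their definitions to $T_{\max}$.

For the converse, a continuous semialgebraic function $f$ is $C^2$ on finitely many open cells with dense union. Suppose that its Hessian vanishes on all of them. By continuity, $f$ then agrees at every point with one of finitely many affine functions. The hyperplanes on which two of these functions agree cut out finitely many open convex regions. By semialgebraic connectedness, $f$ is affine on each region, so it is piecewise linear.

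If $f$ is not piecewise linear, the restriction of $f$ or $-f$ to some segment therefore has positive second derivative. Theorem 21(b) applies. ∎

**Proof of Theorem 23.** Let $T$ be sound, with at most $b$ atoms in each axiom. The sequent
$$\vdash\ \exists z.\ 0\le z\le1,\ z-a_1\neq0,\ \dots,\ z-a_n\neq0$$
is valid. We show that if it is derivable, then $n\le b$.

Take extension steps $\theta_0,\dots,\theta_J$ as in Lemma 3, where $\theta_0$ is the empty conjunction in the variables $a_1,\dots,a_n$. Let $S_j$ be the solution set of $\theta_j$ over $k$. Let $C_j$ be the polyhedron obtained by omitting the atoms $g\neq0$.

By soundness, $S_{j+1}$ projects onto $S_j$, so all the $S_j$ are nonempty. On a segment from a point of $S_j$ to a point of $C_j$, all but finitely many points lie in $S_j$. Hence a polyhedron containing $S_j$ contains $C_j$. In particular, $C_{j+1}$ projects onto $C_j$, and we may regard affine functions on $C_j$ as affine functions on $C_J$.

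The variable $z$ that witnesses the conclusion is such a function on $C_J$, with values in $[0,1]$. Let $j$ be least such that $z$ comes from $C_j$. The function $h_i=z-a_i$ has no zero on $S_j$. It takes both signs on $C_j$, because $a_i$ is unrestricted.

The zero set of $h_i$ in $C_j$ is convex, and it is covered by the zero sets of the finitely many $g$ that $\theta_j$ declares nonzero. So it is contained in the zero set of a single one, $g_i$. Since $h_i$ takes both signs, $g_i$ is a scalar multiple of $h_i$ on $C_j$. The scalar is nonzero because $S_j\neq\emptyset$. By minimality of $j$, the atom $g_i\neq0$ was introduced in the step that produced $\theta_j$.

Finally, the $h_i$ are pairwise non-proportional, because $z$ is bounded while $(a_1,\dots,a_n)$ ranges over $k^n$. So a single step introduced at least $n$ atoms, and $n\le b$. ∎

**Proof of Theorem 24.** The consequences of a recursively enumerable theory are recursively enumerable. It is therefore enough to show that the valid sequents are not.

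For (2), the sequent $\mathsf Z(x_1),\dots,\mathsf Z(x_n),\ f(x)=0\vdash1=0$ is valid exactly when the integer polynomial $f$ has no integer zero. The set of such polynomials is not recursively enumerable [14].

For (1), let $\alpha=[0;a_1,a_2,\dots]$ be an irrational element of a subfield $k\subseteq\mathbb R$. Let $\sigma(\alpha)$ be the following sequent, in which each absolute value abbreviates two inequalities:
$$\mathsf Z(p),\ \mathsf Z(q),\ q\geq1,\ |\alpha q-p|\le\delta\le1\ \vdash\ \exists m,n.\ \mathsf Z(m),\ \mathsf Z(n),\ |m-x|\le4q,\ |\alpha m-n-y|\le4\delta.$$
The hypotheses force $\delta>0$. As $x,y$ vary, the conclusion says that every point of $k^2$ lies within distance $4$, in the supremum norm, of the lattice
$$\Lambda=\{(m/q,\ (\alpha m-n)/\delta)\mid m,n\in\mathbb Z\}.$$
This lattice has covolume $\Delta=1/(q\delta)$. We use two standard facts about continued fractions. The convergents satisfy
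$$\frac1{a_{j+1}+2}<q_j|\alpha q_j-p_j|<\frac1{a_{j+1}},$$
and a fraction $n/m$ that is not a convergent satisfies $|m|\,|\alpha m-n|\geq\frac12$.

*If all $a_j\le2$, then $\sigma(\alpha)$ is valid.* In this case $|m|\,|\alpha m-n|\geq\frac14$ for $m\neq0$, and in particular $\Delta\le4$. Every nonzero vector of $\Lambda$ has norm at least $\sqrt\Delta/2$. For $m\neq0$ this follows by multiplying its coordinates, and for $m=0$ it follows from $\delta\le q$. By Minkowski's second theorem, the product of the two successive minima is at most $\Delta$. So $\Lambda$ has two independent vectors of norm at most $2\sqrt\Delta\le4$. Rounding the coordinates of any point with respect to these vectors gives a lattice point within distance $4$.

*If some $a_j\geq64$, then $\sigma(\alpha)$ is not valid.* A suitable convergent $p/q$, with $\delta=|\alpha q-p|$, gives $\Delta>64$. Closed squares of area $64$ centred on $\Lambda$ cannot cover the plane. The uncovered set is open, so it meets $k^2$.

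We now construct $\alpha_1,\alpha_2,\dots$ by extending finite continued fractions. List the nonzero integer polynomials as $f_1,f_2,\dots$, so that $f_s$ involves only the first $s$ variables. Stage $s$ has two parts.

- For each $e\le s$ such that the $e$th Turing machine halts within $s$ steps, append $64$ to the expansion of $\alpha_e$.
- Append nonempty blocks of $1$s and $2$s to the first $s$ expansions, so that $f_s$ has no zero on the product of the closed rational intervals that they determine.

Such blocks exist, since each expansion has infinitely many continuations by $1$s and $2$s, and a nonzero polynomial cannot vanish on a product of infinite sets. The condition on the blocks is decidable, so they can be found by search.

The $\alpha_e$ are uniformly computable and algebraically independent. Hence $k=\mathbb Q(\alpha_1,\alpha_2,\dots)$ is a computable ordered field. Over this field, $\sigma(\alpha_e)$ is valid exactly when the $e$th machine never halts. So the valid sequents are not recursively enumerable. ∎
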